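\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cr}{\operatorname{CR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}

\title{Additive Bounds for the Integer Carath\'eodory Rank\\ of Non-Simplicial Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We bound the amount by which the integer Carath\'eodory rank $\Cr(C)$ of a pointed rational cone $C$ can exceed its dimension $n$. Let $C$ be defined by $m$ integral inequalities whose matrix has all $n\times n$ minors at most $\Delta$ in absolute value. We show that the excess is at most $m-n+1$ times a polylogarithmic function of $n$ and $\Delta$. If all non-zero $n\times n$ minors have the same absolute value, the excess is also at most $\Delta^{5/2}\sqrt m$, up to logarithmic factors. Finally, we show that $\Cr(C)\le n+\delta-1$ for every pointed cone whose generators have minors at most $\delta$.

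\section{Introduction}

Let $C\subset\R^n$ be a pointed rational cone of dimension $n$. The \emph{Hilbert basis} $H(C)$ consists of the non-zero vectors of $C\cap\Z^n$ that are not the sum of two such vectors. For $z\in C\cap\Z^n$, let $\sigma(z)$ be the least number of distinct elements of $H(C)$ that have $z$ as a non-negative integer combination. The \emph{integer Carath\'eodory rank} of $C$ is
\[
\Cr(C)=\max\{\sigma(z): z\in C\cap\Z^n\}.
\]
One always has $\Cr(C)\ge n$. If equality holds, $C$ has the \emph{integer Carath\'eodory property} (ICP).

Cook, Fonlupt, and Schrijver \cite{CFS} proved $\Cr(C)\le 2n-1$ in their study of totally dual integral (TDI) systems. Seb\H{o} \cite{Sebo} lowered this to
\begin{equation}\label{sebo}
\Cr(C)\le 2n-2\qquad(n\ge2),
\end{equation}
proved the ICP for $n\le3$, and conjectured it for all $n$. Bruns et al.\ \cite{BGHMW} found a six-dimensional counterexample, and its powers have rank $7n/6$. For the asymptotic rank of Bruns and Gubeladze \cite{BG}, which disregards a set of density zero, Aliev, Henk, Hogan, Kuhlmann, and Oertel \cite{AHHKO} obtained the upper bound $\lfloor 3n/2\rfloor$.

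The paper \cite{AHHKO} also began the study of $\Cr(C)$ in terms of subdeterminants. For $A\in\Z^{m\times n}$ of rank $n$, put
\[
C(A)=\{z\in\R^n: Az\ge0\},
\]
and let $\Delta(A)$ be the largest absolute value of an $n\times n$ minor of $A$. A cone has two descriptions, and each leads to a question.

\medskip\noindent
\emph{-- How large can $\Cr(C)-n$ be if the inequalities of $C$ have small minors?}
By \cite{AHHKO}, the cone $C(A)$ has the ICP if $\Delta(A)\le2$. For simplicial cones, that is for $m=n$, the same paper proves the ICP if $\Delta(A)\le 4$, and the bound $n+\Delta(A)-3$ otherwise. It gives no bound for non-simplicial cones with $\Delta(A)\ge3$, and it shows by an example that its method breaks down at $\Delta(A)=3$. Theorems \ref{few} and \ref{strict} treat two classes of non-simplicial cones for every value of $\Delta(A)$.

\medskip\noindent
\emph{-- How large can $\Cr(C)-n$ be if the generators of $C$ have small minors?}
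Let $\delta$ be the largest absolute determinant of $n$ primitive generators of extreme rays. For simplicial cones, Kuhlmann \cite{Kuhl} proved the ICP if $\delta\le5$, and the bound $n+\delta-3$ otherwise. He pointed out that the counterexample of \cite{BGHMW} has $\delta=3$, so that the first statement does not extend to all cones. Theorem \ref{gen} shows that the second one does, up to an additive constant.

\medskip
We do not improve the bounds that depend on $n$ alone, and we do not answer the first question for all matrices $A$. A remark at the end describes what is missing.

Throughout, $\|x\|$ is the maximum norm, $\supp x$ is the set of non-zero coordinates of $x$, and $\lin X$ is the linear hull of $X$. Inequalities, absolute values, floors and ceilings of vectors are taken coordinatewise. The symbol $\log$ denotes the logarithm to base $2$. All implied constants are absolute.

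\section{Statement of results}

The first result holds for every matrix $A$. It is strongest when $m$ is close to $n$.

\begin{theorem}\label{few}
Let $A\in\Z^{m\times n}$ have rank $n$, and put $\Delta=\Delta(A)$. Then
\[
\Cr(C(A))\le m+11\,(m-n+1)\,\log\Delta\,\log^2(2n\Delta).
\]
\end{theorem}

Thus $\Cr(C(A))=(1+o(1))n$ whenever $(m-n+1)\log^3(2n\Delta)=o(n)$. This covers, for instance, all cones with $m\le n+n^{1-\varepsilon}$ and $\Delta\le 2^{n^{\varepsilon/4}}$, for fixed $0<\varepsilon\le1$.

The matrix $A$ is \emph{strictly $\Delta$-modular} if all its $n\times n$ minors lie in $\{0,\pm\Delta\}$. The corresponding systems are totally unimodular systems with congruence constraints; see \cite{NSZ}. Non-singular square matrices are the simplest examples. In this class we can allow many more inequalities.

\begin{theorem}\label{strict}
Let $A\in\Z^{m\times n}$ have rank $n$ and be strictly $\Delta$-modular.
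\begin{itemize}
\item[(i)] We have $\Cr(C(A))\le n+O\bigl(\Delta^{5/2}\sqrt m\,\log^3(2m\Delta)\bigr)$.
\item[(ii)] If the column space of $A$ is the space of potential differences on the arcs of a digraph, then $\Cr(C(A))\le n+O\bigl(\Delta^{3}\log^3(2m\Delta)\bigr)$.
\end{itemize}
\end{theorem}

After repeated rows are deleted, a strictly $\Delta$-modular matrix has $O(n^2)$ rows. For fixed $\Delta$, part (i) gives $\Cr(C(A))=(1+o(1))n$ as soon as $m\le n^{2-\varepsilon}$. Part (ii) covers the standard examples with a quadratic number of rows.

The last result needs no assumption on the number of facets or generators.

\begin{theorem}\label{gen}
Let $C\subset\R^n$ be a pointed $n$-dimensional cone generated by the columns of an integer matrix whose $n\times n$ minors are at most $\delta$ in absolute value. Then
\[
\Cr(C)\le n+\delta-1 .
\]
\end{theorem}

Some dependence on $\delta$ is necessary, since the $s$-th power of the cone of \cite{BGHMW} has $\delta=3^s$ and rank $n+s$.

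Theorem \ref{gen} applies to the setting of \cite{CFS}. Let $P=\{z:Az\le b\}$ be a full-dimensional rational polyhedron, where $A$ is integral of rank $n$. The normal cones at the vertices of $P$ are pointed and generated by rows of $A$. Their Hilbert bases give a TDI description of $P$ \cite[Chapter 22.3]{Schrijver}. In this description, every integral objective with finite optimum has an integral optimal dual solution with at most $n+\Delta(A)-1$ non-zero entries.

\section{Proofs of Theorems \ref{few} and \ref{strict}}

We work with the vectors $Az$ in place of $z$. For a lattice $\Lambda\subseteq\Z^m$, put
\[
K=\lin\Lambda\cap\R^m_{\ge0},\qquad M=\Lambda\cap K .
\]
An \emph{atom} is a coordinatewise minimal non-zero element of $M$. A \emph{ray generator} is the primitive vector of $\Lambda$ on an extreme ray of $K$; it is an atom. For $x\in M$, we define $\sigma(x)$ with atoms in place of Hilbert basis elements.

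Let $\Delta(\Lambda)$ be the largest absolute value of a maximal minor of a basis matrix of $\Lambda$, with $\Delta(\{0\})=1$. The \emph{corank} of $\Lambda$ is $m-\rank\Lambda$. If $\Lambda=A\Z^n$, then $\Delta(\Lambda)=\Delta(A)$, and the map $z\mapsto Az$ sends $H(C(A))$ bijectively onto the set of atoms.

Let $x\in M$. Suppose that $h$ is an atom and $i$ is a coordinate with
\[
h_i=1,\qquad x_i\ge1,\qquad x_ih\le x .
\]
We call the passage from $x$ to $x-x_ih$ an \emph{exact step}. It uses one atom and makes the support smaller. Steps of this kind, with $h\in\{0,1\}^m$, are the basis of the parameterized results in \cite{AHHKO}. We call $x\neq0$ \emph{blocked} if it admits no exact step.

Both proofs have the same plan. We take exact steps for as long as we can. At a blocked vector, we set aside a large multiple of one ray generator and spend a few atoms to make the rest much smaller. We then project along that generator, which at least halves $\Delta(\Lambda)$. The next lemma provides the projection. Projections along a generator were used for simplicial cones in \cite{Kuhl}.

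\begin{lemma}\label{proj}
Let $\rank\Lambda\le n$ and $\Delta(\Lambda)\le\Delta$. Let $r$ be a ray generator, and let $\pi$ delete the coordinates in $\supp r$.
\begin{itemize}
\item[(i)] The lattice $\pi(\Lambda)$ has rank $\rank\Lambda-1$, its corank is at most that of $\Lambda$, and $\Delta(\pi(\Lambda))\le\Delta(\Lambda)/\|r\|$.
\item[(ii)] Every ray generator has norm at most $\Delta$, and every atom has norm at most $n\Delta$.
\item[(iii)] If $y\in M$ and $\rho\ge n^2\Delta\|y\|$ is an integer, then $\sigma(\rho r+y)\le\sigma(\pi(y))+1$. Here $\sigma(\pi(y))$ refers to the lattice $\pi(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $r$ spans an extreme ray, the kernel of $\pi$ on $\Lambda$ is $\Z r$. This gives the claims on the rank and the corank. Extend $r$ to a basis of $\Lambda$. The other basis vectors are mapped to a basis of $\pi(\Lambda)$. A maximal minor of this basis, multiplied by $\pm r_i$ for any $i\in\supp r$, is a maximal minor of the basis of $\Lambda$. This proves (i), and it shows that $\|r\|\le\Delta$.

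By Carath\'eodory's theorem, an atom is a non-negative combination of at most $n$ ray generators. All coefficients are less than $1$ unless the atom is itself a ray generator. This proves (ii).

For (iii), write $\pi(y)=\sum_jt_j\bar h_j$ with $\sigma(\pi(y))$ atoms $\bar h_j$ of $\pi(\Lambda)$. There is a set of at most $n$ coordinates on which $\pi(\Lambda)$ projects injectively. Each $\bar h_j$ is positive on one of them, so $\sum_jt_j\le n\|y\|$.

Choose $h_j\in M$ with $\pi(h_j)=\bar h_j$ and $h_j-r\notin M$. If $h_j$ were a sum of two non-zero elements of $M$, one of them would lie in the kernel of $\pi$ and would be a positive multiple of $r$. This is impossible, so $h_j$ is an atom. Now
\[
\rho r+y-\sum_jt_jh_j=\kappa r
\]
for some integer $\kappa$. On any coordinate in $\supp r$, the left side is at least $\rho-n\Delta\cdot n\|y\|\ge0$. Hence $\kappa\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{few}}

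Put $k=m-n$ and
\[
\lambda=\log\Delta+k\log(n+1).
\]
In this subsection, every lattice has rank at most $n$, corank at most $k$, and $\Delta(\Lambda)\le\Delta$.

The main tool says that the sum of more than $\lambda$ vectors can be halved inside $M$. Its proof is a pigeonhole argument on subset sums, in the tradition of \cite{Beck,ES}. The point is to apply it to rounded half-sums, so that the supports of the vectors may overlap.

\begin{lemma}\label{half}
Let $h_1,\dots,h_N$ be non-zero elements of $M$ with sum $h$, and suppose that $N>\lambda$. Then there is an atom $u$ with $u\le\lceil h/2\rceil$.
\end{lemma}

\begin{proof}
We first show that the vectors $\lfloor g/2\rfloor$, $g\in\Lambda$, lie in at most $2^\lambda$ cosets of $\Lambda$.

Let $B$ be a basis matrix of $\Lambda$. Let $I$ be a set of rows with $|\det B_I|=\Delta(\Lambda)$, and let $I'$ be its complement. By Cramer's rule, the entries of $D=B_{I'}B_I^{-1}$ lie in $[-1,1]$. For an integer vector $v$, put
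\[
\varphi(v)=v_{I'}-Dv_I .
\]
Then $v\in\Lambda$ if and only if $\varphi(v)=0$ and $v_I\in B_I\Z^{|I|}$.

If $v=\lfloor g/2\rfloor$ with $g\in\Lambda$, then $v=(g-p)/2$ for a $0/1$ vector $p$, and so $\varphi(v)=-\varphi(p)/2$. Hence each coordinate of $\varphi(v)$ lies in a fixed interval of length at most $(n+1)/2$. There are at most $\Delta$ classes of $v_I$ modulo $B_I\Z^{|I|}$, and the class determines $\varphi(v)$ modulo $\Z^{|I'|}$. So for each class there are at most $(n+1)^k$ values of $\varphi(v)$. This gives at most $\Delta(n+1)^k=2^\lambda$ cosets.

For $J\subseteq\{1,\dots,N\}$, write $h_J=\sum_{j\in J}h_j$. Since $2^N>2^\lambda$, there are sets $J\neq J'$ with $\lfloor h_{J'}/2\rfloor-\lfloor h_J/2\rfloor\in\Lambda$. Let $L$ be their symmetric difference, and put
\[
w=\lfloor h_{J'}/2\rfloor-\lfloor h_J/2\rfloor+h_{J\setminus J'}\in\Lambda .
\]
Without the floors, the right side would be $h_L/2$. Each floor lowers a coordinate by $0$ or $1/2$, so $\|w-h_L/2\|\le1/2$. Therefore both $w$ and $h_L-w$ lie between $\lfloor h_L/2\rfloor$ and $\lceil h_L/2\rceil$. Both belong to $M$, and one of them is non-zero. Any atom below that one has the required property.
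\end{proof}

For $x\in M$, let
\[
\tau(x)=\max_h\ \min_{i\in\supp h}\frac{x_i}{h_i},
\]
where $h$ runs over the atoms. This is the largest real multiplicity with which an atom can be subtracted from $x$.

\begin{lemma}\label{reduce}
Let $2\le S\le T$, and let $x\in M$ satisfy $\tau(x)<T$. Then there is $x'\in M$ with $\tau(x')<S$ such that $x-x'$ is a non-negative integer combination of at most
\[
|\supp x|-|\supp x'|+\tfrac52\,\lambda\log(2T/S)
\]
atoms.
\end{lemma}

\begin{proof}
Let $t\ge2$ be an integer, and suppose that the current vector has $\tau<3t/2$. The \emph{phase with parameter $t$} repeats the following rule.
\begin{itemize}
\item If an exact step is available, take it.
\item Otherwise, if $\tau\ge t$, subtract $th$ for an atom $h$ that keeps the vector non-negative. We call this an \emph{extra step}.
\item Otherwise stop.
\end{itemize}
At the end of the phase we have $\tau<t$. We claim that the phase has at most $\lambda$ extra steps.

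Suppose that there are more. Let $h$ be the sum of the atoms used in them, one for each step, and let $y$ be the current vector just before the first of them. Then $y$ is blocked, $\tau(y)<3t/2$, and $th\le y$. By Lemma \ref{half}, there is an atom $u\le\lceil h/2\rceil$.

Let $i\in\supp u$ minimize $y_i/u_i$. Since $\supp u\subseteq\supp y$ and $y$ is blocked, we have $u_i\ge2$. Hence $h_i\ge2u_i-1\ge\frac32u_i$, and
\[
\tau(y)\ge \frac{y_i}{u_i}\ge\frac{th_i}{u_i}\ge\frac{3t}{2}.
\]
This contradiction proves the claim.

Put $t_0=2$ and $t_{j+1}=\lfloor3t_j/2\rfloor$, so that $t_{j+1}\ge\frac43t_j$. Let $a$ be the largest index with $t_a\le S$, and let $b$ be the smallest index with $t_b\ge T$. Run the phases with parameters $t_{b-1},\dots,t_a$ in this order. Since $t_a>2S/3$, their number is at most
\[
1+\log_{4/3}\frac{3T}{2S}=\log_{4/3}\frac{2T}{S}\le\frac52\log\frac{2T}{S}.
\]
Finally, every exact step makes the support smaller.
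\end{proof}

We also use the following observation:
\begin{equation}\label{small}
\tau(x)<2\quad\Longrightarrow\quad\sigma(x)\le|\supp x| .
\end{equation}
Indeed, write $x$ as a sum of atoms. Each summand $h$ has a coordinate $i$ with $h_i>x_i/2$, and no two summands can have this property at the same coordinate.

Now put $E=1+\frac52\lambda\log(4n^4\Delta^3)$. We prove that
\begin{equation}\label{claim1}
\sigma(x)\le|\supp x|+E\log\Delta(\Lambda)\qquad\text{for all }x\in M,
\end{equation}
by induction on $\rank\Lambda$ and then on $|\supp x|$. The case $x=0$ is trivial. If $x$ admits an exact step, we take it and apply the induction hypothesis. So let $x$ be blocked.

Write $x$ as a positive combination of at most $n$ ray generators. Let $r$ be one with the largest coefficient $\alpha$. A $0/1$ atom with support in $\supp x$ would give an exact step. Hence $\|r\|\ge2$, and $\Delta(\Lambda)\ge2$ by Lemma \ref{proj}(i). Put
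\[
\rho=\lfloor\alpha\rfloor,\qquad y=x-\rho r,\qquad T=n\Delta(\rho+1),\qquad S=\max\Bigl\{2,\frac{\rho}{n^3\Delta^2}\Bigr\}.
\]
Then $\tau(y)\le\|x\|\le n\Delta\alpha<T$. Moreover, $2\le S\le T$ and $2T/S\le4n^4\Delta^3$. Lemma \ref{reduce} gives $y'\in M$ with $\tau(y')<S$ and
\begin{equation}\label{cost}
\sigma(y-y')\le|\supp x|-|\supp y'|+E-1 .
\end{equation}

If $S=2$, then \eqref{small} gives $\sigma(\rho r+y')\le1+|\supp y'|$. Together with \eqref{cost}, this yields $\sigma(x)\le|\supp x|+E$, and \eqref{claim1} follows.

Otherwise $S=\rho/(n^3\Delta^2)$. Write $y'$ as a non-negative combination of at most $n$ ray generators. Every coefficient is at most $\tau(y')$, so
\[
\|y'\|\le n\Delta S=\frac{\rho}{n^2\Delta}.
\]
By Lemma \ref{proj} and the induction hypothesis for $\pi(\Lambda)$,
\[
\sigma(\rho r+y')\le1+|\supp y'|+E\bigl(\log\Delta(\Lambda)-1\bigr).
\]
Adding \eqref{cost} gives \eqref{claim1}.

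Since $\lambda\le(k+1)\log(2n\Delta)$, we have $E\le11(k+1)\log^2(2n\Delta)$. The theorem is \eqref{claim1} for $\Lambda=A\Z^n$. \qed

\subsection{Proof of Theorem \ref{strict}}

Call $\Lambda$ \emph{regular} if $V=\lin\Lambda$ is the column space of a totally unimodular matrix. In that case $\Delta(\Lambda)$ is the order of the group $G=(V\cap\Z^m)/\Lambda$.

If $A$ is strictly $\Delta$-modular and $A_I$ is a non-singular $n\times n$ submatrix, then $AA_I^{-1}$ is totally unimodular. So $A\Z^n$ is regular. Regularity is preserved by deleting coordinates. It is also preserved by intersecting with a coordinate subspace, and this does not increase $|G|$. In this subsection, every lattice is regular, has at most $m$ coordinates and rank at most $n$, and satisfies $\Delta(\Lambda)\le\Delta$.

By the Hoffman--Kruskal theorem \cite[Chapter 19]{Schrijver}, the polytope
\[
\{v\in V:l\le v\le u\}
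\]
has integral vertices whenever $l$ and $u$ are integral. We use two standard consequences.
\begin{itemize}
\item Every extreme ray of $K$ is spanned by a $0/1$ vector. We call these vectors \emph{circuits}. Every integer vector in $K$ is a sum of circuits.
\item Every integer vector $z\in K$ is the sum of two integer vectors in $K$ that are both at most $\lceil z/2\rceil$; cf.\ \cite{BT}.
\end{itemize}
A circuit need not lie in $\Lambda$. Its product with its order in $G$ is a ray generator.

For the next two lemmas, fix a blocked vector $x\in M$. For a circuit $c$, put
\[
\ell(c)=\min\{x_i:i\in\supp c\}.
\]

\begin{lemma}\label{blocked}
\leavevmode
\begin{itemize}
\item[(i)] Let $t>0$. If the circuits $c_1,\dots,c_N$ satisfy $\ell(c_j)\le t/2$ for all $j$ and $\sum_jc_j\le\lceil x/t\rceil$, then $N<\Delta$.
\item[(ii)] Every $y\in K$ with $y\le x$ is a non-negative combination $\sum_c\mu_cc$ of circuits such that
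\[
\sum_{c:\ \ell(c)\le s}\mu_c\le4\Delta s\qquad\text{for all }s>0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $N\ge\Delta$. Since $|G|\le\Delta$, some non-empty subsum of the $c_j$ lies in $\Lambda$. This subsum is positive on a coordinate where $x$ is at most $t/2$. Write it as a sum of atoms, and let $h$ be one that is positive on this coordinate. Note that $\supp h\subseteq\supp x$.

Let $i\in\supp h$ minimize $x_i/h_i$, so that $x_i/h_i\le t/2$. If $h_i\ge2$, then $h_i\le\lceil x_i/t\rceil$ gives
\[
x_i>(h_i-1)t\ge h_it/2,
\]
a contradiction. Hence $h_i=1$, and $x$ admits an exact step. But $x$ is blocked.

(ii) The vector $y$ is a convex combination of integer vectors of $V$ between $\lfloor y\rfloor$ and $\lceil y\rceil$. So we may assume that $y$ is integral.

Choose $P$ with $2^{P-1}\ge\|x\|$. Split $y$ into two halves as above, split each half again, and continue for $P$ rounds. After $p$ rounds there are $2^p$ parts, and each is at most $\lceil x/2^p\rceil$. Write each final part as a sum of circuits, and let $\mu_c$ count the occurrences of $c$.

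For $1\le p\le P$, each part from round $p$ is the sum of some of these circuits. By (i) with $t=2^p$, fewer than $\Delta$ of them satisfy $\ell(c)\le2^{p-1}$. Hence
\[
\sum_{c:\ \ell(c)\le2^{p-1}}\mu_c\le\Delta2^p .
\]
For $1\le s\le\|x\|$, we take the least $p\ge1$ with $2^{p-1}\ge s$. Then $2^p\le4s$, and the claim follows. For other $s$ it follows because $1\le\ell(c)\le\|x\|$ whenever $\mu_c>0$.
\end{proof}

Put
\[
q=\lceil\log(22n^3\Delta^3)\rceil,\qquad W=8\Delta q,\qquad s_0=\lceil48W\ln(4m)\rceil,\qquad S=qs_0 .
\]
Since $n\le m$, we have $S=O(\Delta\log^3(2m\Delta))$.

The next lemma shows that few circuits approximate a blocked vector very closely from below. Its proof iterates a weighted form of Maurey's sampling argument \cite{Pisier}.

\begin{lemma}\label{approx}
Put $\theta=2^{-q}\|x\|$. Then $x=w+u$, where $w$ is a non-negative combination of at most $\min\{S,n\}$ circuits, $u\in K$, and $\|u\|\le10\Delta\theta$.
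\end{lemma}

\begin{proof}
We first show that every $y\in K$ with $y\le x$ can be written as
\begin{equation}\label{onestep}
y=w'+u'+e/2,
\end{equation}
where $w'$ is a non-negative combination of at most $s_0$ circuits, $u'\in K$, $\|u'\|\le4\Delta\theta$, and $e\in V$ satisfies $|e|\le x/2$.

Take the coefficients $\mu_c$ from Lemma \ref{blocked}(ii), and put $u'=\sum_{\ell(c)\le\theta}\mu_cc$. Then $\|u'\|\le4\Delta\theta$. The interval $(\theta,\|x\|]$ is the union of $q$ intervals of the form $(s/2,s]$. The circuits with $\ell(c)$ in one such interval contribute at most $8\Delta$ to $\sum_c\mu_c/\ell(c)$. Hence
\[
\sum_{c:\ \ell(c)>\theta}\frac{\mu_c}{\ell(c)}\le W .
\]

Define a random vector $X$ as follows. For each circuit $c$ with $\ell(c)>\theta$, it equals $W\ell(c)\,c$ with probability $\mu_c/(W\ell(c))$. With the remaining probability it is zero. Then $X$ has expectation $y-u'$, and $0\le X\le Wx$.

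For $i\in\supp x$, the variable $X_i/x_i$ takes values in $[0,W]$ and has mean at most $1$. So its variance is at most $W$. By Bernstein's inequality, the average of $s_0$ independent copies differs from the mean by more than $1/4$ with probability at most
\[
2\exp\Bigl(-\frac{s_0}{48W}\Bigr)\le\frac1{2m}.
\]
By the union bound, some average $w'$ of $s_0$ copies of $X$ satisfies $|y-u'-w'|\le x/4$. This proves \eqref{onestep}.

Now put $e_0=0$. Suppose that $e_j\in V$ satisfies $|e_j|\le x/2$. Applying \eqref{onestep} to $y=x/2+e_j$, we obtain $w_j$, $u_j$ and $e_{j+1}$ with
\[
x+e_j=w_j+u_j+\tfrac12(x+e_{j+1}).
\]
After $q$ steps,
\[
x=\sum_{j<q}2^{-j}w_j+\Bigl(\sum_{j<q}2^{-j}u_j+2^{-q}(x+e_q)\Bigr).
\]
The vector in parentheses lies in $K$ and has norm at most $8\Delta\theta+\frac32\theta$. The first sum uses at most $S$ circuits. By Carath\'eodory's theorem, at most $n$ of them are needed.
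\end{proof}

Put $U=11\Delta S$ and $N_0=\Delta+U\sqrt{m\Delta}$. We prove that
\begin{equation}\label{claim2}
\sigma(x)\le\rank\Lambda+S\log\Delta(\Lambda)+S+N_0\qquad\text{for all }x\in M,
\end{equation}
by induction on $\rank\Lambda$. This implies part (i) of the theorem.

The case $x=0$ is trivial. Suppose that $x$ admits an exact step $x\mapsto x-x_ih$. The new vector lies in $\{v\in\Lambda:v_i=0\}$, which is a regular lattice of smaller rank, and its atoms are atoms of $\Lambda$. So \eqref{claim2} follows by induction.

Let $x$ be blocked, and apply Lemma \ref{approx}. Round the coefficient of each circuit in $w$ down to a multiple of its order in $G$. This gives
\[
x=\sum_j\rho_jr_j+y,\qquad y\in M,\qquad\|y\|\le10\Delta\theta+\Delta S,
\]
with at most $\min\{S,n\}$ ray generators $r_j$ and with positive integers $\rho_j$. We have $\|r_j\|\ge2$ for all $j$, because $x$ is blocked. We distinguish two cases.

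Suppose first that $\theta\ge S$. Then $\|y\|\le11\Delta\theta$. The largest coefficient, say $\rho_1$, satisfies
\[
\rho_1\ge\frac{\|x\|-\|y\|}{n\Delta}\ge\frac{(2^q-11\Delta)\theta}{n\Delta}\ge11n^2\Delta^2\theta\ge n^2\Delta\|y\| .
\]
Lemma \ref{proj} with $r=r_1$ gives $\sigma(x)\le S+\sigma(\pi(y))$ and $\Delta(\pi(\Lambda))\le\Delta(\Lambda)/2$. Now \eqref{claim2} follows from the induction hypothesis for $\pi(\Lambda)$.

Suppose now that $\theta<S$. Then $\|y\|\le U$. Write $y$ as a sum of $N$ atoms, and choose a circuit below each summand. These circuits have their supports in $\supp x$. By Lemma \ref{blocked}(i) with $t=2\|x\|$, no $\Delta$ of them have pairwise disjoint supports.

Each coordinate lies in at most $U$ of these supports. So the graph that joins two of the $N$ circuits when their supports meet has at most $mU^2/2$ edges. By Tur\'an's theorem, it has an independent set of size at least $N^2/(N+mU^2)$. Therefore
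\[
N^2<\Delta(N+mU^2),
\]
which gives $N\le N_0$. Hence $\sigma(x)\le S+N_0$, and \eqref{claim2} is proved.

For part (ii), observe that intersecting with a coordinate subspace contracts arcs of the digraph, and deleting coordinates deletes arcs. So every lattice in the induction spans the space of potential differences of a digraph.

Only the last case needs to be changed. Contract the arcs outside $\supp x$. Every circuit with support in $\supp x$ is the incidence vector of a directed cut of the resulting digraph, and every non-empty directed cut contains the support of a circuit. By Lemma \ref{blocked}(i), there are no $\Delta$ pairwise disjoint directed cuts. The Lucchesi--Younger theorem \cite{LY} states that the largest number of pairwise disjoint non-empty directed cuts equals the least number of arcs meeting all of them. Hence fewer than $\Delta$ coordinates meet the supports of all our $N$ circuits, and $N\le\Delta U$. So \eqref{claim2} holds with $\Delta U=O(\Delta^3\log^3(2m\Delta))$ in place of $N_0$. \qed

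\section{Proof of Theorem \ref{gen}}

For a face $F$ of $C$, let $\delta(F)$ be the largest absolute determinant of $\dim F$ primitive generators of extreme rays of $F$. Here determinants are taken with respect to the lattice $\Z^n\cap\lin F$, and $\delta(\{0\})=1$. Every extreme ray of $C$ contains a column of the given matrix, so $\delta(C)\le\delta$.

We prove $\Cr(C)\le n+\delta(C)-1$ by induction on $n$. The case $n=0$ is trivial. The argument combines the rounding step of \cite{CFS} with a descent to a facet.

Let $z\in C\cap\Z^n$, and let $r$ be the primitive generator of an extreme ray. Since $C$ is pointed, there is a largest $\alpha\ge0$ with $z-\alpha r\in C$. The point $z-\alpha r$ lies on a facet $F$ that does not contain $r$.

Let $f$ be the primitive integral linear form that vanishes on $F$ and is non-negative on $C$, and put $a=f(r)\ge1$. Adjoining $r$ to $n-1$ generators of $F$ multiplies their determinant by $a$. Hence
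\[
a\,\delta(F)\le\delta(C).
\]

The vector $y=z-\lfloor\alpha\rfloor r$ lies in $C\cap\Z^n$, and
\[
f(y)=a(\alpha-\lfloor\alpha\rfloor)<a .
\]
Write $y$ as a sum of elements of $H(C)$. At most $a-1$ summands lie outside $F$, and the others add up to an integer point of $F$. Since $r\in H(C)$ and $H(F)\subseteq H(C)$, the induction hypothesis gives
\[
\sigma(z)\le1+(a-1)+\bigl((n-1)+\delta(F)-1\bigr)=n+\bigl(a+\delta(F)-1\bigr)-1 .
\]
Finally, $a+\delta(F)-1\le a\,\delta(F)\le\delta(C)$. \qed

\bigskip
\noindent\textbf{Remark.}
We do not know whether $\Cr(C(A))=(1+o(1))n$ holds for all matrices with $\Delta(A)$ fixed, even for $\Delta(A)=3$. Lemma \ref{proj} is valid in that generality. What is missing is a way to shrink a blocked vector with $o(n)$ atoms. The count of cosets in Lemma \ref{half} is too large when $m-n$ is comparable to $n$. Lemma \ref{blocked} relies on circuits being $0/1$ vectors and on the halving of integer vectors, and both can fail for non-regular lattices. On the side of generators, Theorem \ref{gen} gives $\Cr(C)\le n+1$ for $\delta=2$. It does not decide the question from \cite{Kuhl} of whether such cones have the ICP.

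\end{document}
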